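\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\moi{\operatorname{moi}}
\def\ord{\operatorname{ord}}
\def\GL{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Igusa zeta functions and real $C^1$ equivalence]{On Igusa local zeta functions and exponential sums modulo $p^m$ under real $C^1$ equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Veys proved that biholomorphically equivalent germs of polynomials over a number field have the same Igusa local zeta functions and the same exponential sums modulo $p^m$, after a finite base field extension and for almost all primes. We show that holomorphy can be dropped altogether. The conclusion holds for any real diffeomorphism of class $C^1$ and any continuous unit, with no condition on the differential or on the singularities. A version on small neighbourhoods holds at every prime. For irreducible germs it suffices that the zero sets are $C^1$ equivalent, provided one allows complex conjugation. The main step is a rigidity theorem: directions in which the differential is not complex linear are directions of equisingularity. The results fail for bi-Lipschitz maps, even with distortion arbitrarily close to $1$.
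\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\CC$ be a number field, $f\in K[x_1,\dots,x_n]$ a non-constant polynomial and $P\in K^n$ a zero of $f$. For a non-archimedean local field $L\supset K$ and a Schwartz-Bruhat function $\Phi$ on $L^n$, consider
\begin{align*}
Z(f,\chi,L,\Phi;s)&=\int_{L^n}\Phi(x)\chi\bigl(ac(f(x))\bigr)|f(x)|^s|dx|,\\
E_{f,L,\Phi,\psi}&=\int_{L^n}\Phi(x)\psi(f(x))|dx|,
\end{align*}
where $\chi$ is a character of $\cO_L^*$ and $\psi$ an additive character of $L$. We write $\Phi_{L,P}$ for the indicator function of the residue class of $P$, and $E_{f,L,P,\psi}$ for the corresponding exponential sum.

By work of Igusa, the poles of the zeta functions govern the decay of the exponential sums; see \cite{DenefBourbaki}. The resulting exponent for large primes is the motivic oscillation index $\moi_K(f,P)$ of \cite{CMN,NV}. Igusa's conjecture \cite[Conjecture 1.1]{NV} predicts that the decay is uniform in $L$.

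Nguyen and Veys asked to what extent these arithmetic objects are determined by the complex singularity. They call $(f,P)$ and $(g,Q)$ \emph{similar} if $f=(g\cdot\mu)\circ\theta$ for a biholomorphic germ $\theta:(\CC^n,P)\to(\CC^n,Q)$ and a holomorphic unit $\mu$. Their first main theorem states that similar germs have equal zeta functions and exponential sums, for all $L$ of large residue characteristic containing a suitable finite extension of $K$. The proof lifts $\theta$ to embedded resolutions and applies GAGA, and both steps need holomorphy. Motivic zeta functions under contact equivalence are studied in \cite{LY}.

We prove the same conclusion without any form of the Cauchy-Riemann equations.

\begin{defn}
Let $f,g\in K[x_1,\dots,x_n]$ be non-constant, and let $P,Q\in K^n$ satisfy $f(P)=g(Q)=0$. We call $(f,P)$ and $(g,Q)$ \emph{$C^1$-similar} if $f=(g\cdot\mu)\circ\theta$ near $P$, where $\theta:(\RR^{2n},P)\to(\RR^{2n},Q)$ is a germ of a diffeomorphism of class $C^1$ and $\mu$ is a $\CC^*$-valued function which is continuous at $Q$.
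\end{defn}

\begin{thm}[Main theorem 1]\label{main1}
Suppose that $(f,P)$ and $(g,Q)$ are $C^1$-similar. Then there are a finite extension $K'$ of $K$ and an integer $M$ with the following properties, for every non-archimedean local field $L\supset K'$.
\begin{itemize}
\item[(1)] If the residue characteristic of $L$ is at least $M$, then
$$Z(f,\chi,L,\Phi_{L,P};s)=Z(g,\chi,L,\Phi_{L,Q};s)\quad\text{and}\quad E_{f,L,P,\psi}=E_{g,L,Q,\psi}$$
for all $\chi$ and all $\psi$ of conductor at least $1$.
\item[(2)] In any residue characteristic, there are $b>0$, $c\in L^*$ and sequences of lattices $\Lambda_i,\Lambda_i'\subset L^n$ shrinking to $0$ such that, for each $\chi$ and all large $i$,
$$Z(f,\chi,L,\mathbf 1_{P+\Lambda_i};s)=b\,\chi(ac(c))\,|c|^s\,Z(g,\chi,L,\mathbf 1_{Q+\Lambda'_i};s).$$
\end{itemize}
\end{thm}

For irreducible germs one can forget the functions and keep only their zero sets. Let $\bar g$ denote the polynomial with complex conjugate coefficients.

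\begin{thm}[Main theorem 2]\label{main2}
Suppose that the analytic germs of $f$ at $P$ and of $g$ at $Q$ are irreducible, and that a germ of a $C^1$ diffeomorphism $(\RR^{2n},P)\to(\RR^{2n},Q)$ maps $f^{-1}(0)$ onto $g^{-1}(0)$. Then the conclusions of Theorem \ref{main1} hold for $(f,P)$ and one of $(g,Q)$, $(\bar g,\bar Q)$.
\end{thm}

Composing the embeddings of a Galois number field into $L$ with complex conjugation exchanges $g$ and $\bar g$. So the ambiguity disappears from the following consequence.

\begin{cor}
In the situation of either theorem, let $K''\supset K'$ be a finite Galois extension of $\QQ$. Then $\moi_{K''}(f,P)=\moi_{K''}(g,Q)$, and Igusa's conjecture over $K''$ holds for $(f,P)$ if and only if it holds for $(g,Q)$.
\end{cor}

The examples in Section \ref{sec:examples} show that $C^1$-similarity is strictly weaker than similarity. They also show that `$C^1$' cannot be weakened to `bi-Lipschitz', and that the field extension, the conjugation and the irreducibility are all needed.

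Theorem \ref{main2} should be compared with the theorem of Ephraim \cite{Ephraim} that $C^\infty$ equivalent irreducible hypersurface germs are isomorphic or conjugate. For $C^1$ maps the analytic type is lost, although the multiplicity survives \cite{GL}. For real germs in two variables, Koike and Parusi\'nski \cite{KP} showed that $C^1$ equivalence implies blow-analytic equivalence.

Our starting point is Halupczok's theory of risometries, which are maps over a valued field preserving leading terms of differences \cite{Hal}. Bradley-Williams and Halupczok \cite{BH} showed that the existence of a risometry descends to suitable subfields, and that risometries preserve motivic measure. Section \ref{sec:descent} and the transfer to local fields in Section \ref{sec:proof1} are variants of these ideas. They would suffice if $d\theta_P$ were complex linear.

The main new point is the treatment of an arbitrary real differential, in Section \ref{sec:rigidity}. There is no Taylor series to complexify, as there is in the $C^\infty$ case. Instead, we compare $\theta$ with its conjugates under field automorphisms of $\CC$. This shows that generic points can be moved freely in the directions where $d\theta_P$ is not complex linear. By coarsening the valuation, we then extend this to all points. Theorem \ref{main2} is deduced in Section \ref{sec:proof2}.

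\section{Exponential sums and Igusa local zeta functions}

For a non-archimedean local field $L$ we write $\cO_L$, $\cM_L$ and $k_L$ for the valuation ring, its maximal ideal and the residue field, and we put $q=\#k_L$. We fix a uniformizer $\pi$ and put $ac(x)=x\pi^{-\ord x}$. After a translation, we assume from now on that $P=Q=0$.

\begin{prop}\label{denef}
There are positive integers $D,N,M$, depending only on $f$, such that the following holds for all $L\supset K$ of residue characteristic at least $M$.
\begin{itemize}
\item[(i)] $Z(f,\chi,L,\Phi_{L,0};s)=0$ unless $\chi$ is trivial on $1+\cM_L$ and $\chi^N=1$.
\item[(ii)] For such $\chi$, the zeta function is a quotient of polynomials of degree at most $D$ in $q^{-s}$. It does not change if $L$ is replaced by $k_L((t))$ and $f$ by its reduction.
\item[(iii)] The zeta functions determine $E_{f,L,0,\psi}$ for all $\psi$ of conductor at least $1$.
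\end{itemize}
\end{prop}

These facts follow from Denef's formula for a resolution with tame good reduction. See \cite[Theorems 3.3 and 3.4, Proposition 1.4.4]{DenefBourbaki}, and \cite[Section 2]{NV} for the passage to $k_L((t))$.

\section{Leading terms and descent to subfields}\label{sec:descent}

\subsection{A back-and-forth relation}

Throughout, $(\KK,v)$ is an algebraically closed valued field with value group $\Gamma\neq0$, containing $\CC$ as a trivially valued subfield. We use quantifier elimination for such fields freely \cite{HHM}. In particular, definable subsets of $\Gamma$ are finite unions of points and intervals, and definable sets in the residue field are constructible.

Fix $f,g\in\CC[x_1,\dots,x_n]$, $\omega\in\Gamma_{>0}^n$ and $\delta\in\Gamma_{\geq0}$. For $x\in\KK^n$ put
$$v_\omega(x)=\min_j\,(v(x_j)-\omega_j).$$
We use the same notation for a subset of the coordinates. We write $B(x,\gamma)$ and $B^\circ(x,\gamma)$ for the sets of $x'$ with $v_\omega(x'-x)\geq\gamma$ and $v_\omega(x'-x)>\gamma$, respectively. We write $x\sim y$ if $x=y$ or $v_\omega(x-y)>v_\omega(x)$. A \emph{risometry} is a bijection $\phi$ satisfying $\phi(x)-\phi(y)\sim x-y$ for all $x,y$.

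Let $X_f$ and $X_g$ be two copies of $B(0,0)$, with origins $0_f$ and $0_g$. On $X=X_f\sqcup X_g$, let $h$ be the function equal to $f$ on $X_f$ and to $g$ on $X_g$. Differences are only taken within one copy.

\begin{defn}\label{approx}
For $x,y\in X$, write $x\approx_0y$ if
$$v(h(x)-h(y))>\min\{v(h(x)),\delta\}.$$
Write $x\approx_{k+1}y$ if for every $x'$ there is $y'$, and for every $y'$ there is $x'$, such that
$$y'-y\sim x'-x\quad\text{and}\quad x'\approx_ky'.$$
Finally, write $x\approx y$ if $x\approx_ky$ for all $k$, and let $[x]$ be the $\approx$-class of $x$.
\end{defn}

The $\approx_k$ form a decreasing sequence of definable equivalence relations. A risometry of a ball onto itself extends by the identity to a risometry of $X$. If it preserves the $\approx_0$-classes, then by induction it preserves the $\approx$-classes.

In the rest of this section, $\KK=\CC((t^\Gamma))$ is a Hahn field with $\Gamma$ divisible and $\aleph_1$-saturated. Then $\KK$ is $\aleph_1$-saturated. Indeed, a simple extension of a countable algebraically closed subfield enlarges the residue field, enlarges the value group, or is immediate, and in each case it embeds in $\KK$. Consequently,
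\begin{equation}\label{forth}
\text{if $x\approx y$, then for every $x'$ there is $y'\approx x'$ with $y'-y\sim x'-x$.}
\end{equation}
For $a\in\CC^n$ we abbreviate $(a_jt^{\gamma+\omega_j})_j$ to $at^{\gamma+\omega}$.

\subsection{Distance between classes}

We use the existence of t-stratifications \cite[Theorem 4.12]{Hal}, after rescaling the coordinates by $t^\omega$. It gives a definable partition $S_0,\dots,S_n$ of $X$, with $\dim S_d\leq d$, and with the following property. Let $B\subset X$ be a ball and let $d$ be minimal with $B\cap S_d\neq\emptyset$. Then there are a definable risometry $\phi$ of $B$ and a $d$-dimensional subspace $W\subset\KK^n$ such that the images under $\phi$ of the $S_i$ and of the $\approx_0$-classes are invariant, inside $B$, under translation by $W$.

For dimension reasons, $\phi(S_d\cap B)$ meets only a finite number $e\geq1$ of cosets of $W$. We choose $\phi$ and $W$ with $e$ minimal and call $(n-d,e)$ the \emph{complexity} of $B$. Complexities are ordered lexicographically.

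\begin{lem}\label{attained}
If $[x]$ meets the copy containing $p\in X$, then $v_\omega(y-p)$ attains a maximum in $\Gamma\cup\{\infty\}$ for $y\in[x]$.
\end{lem}

\begin{proof}
Let $B$ be a ball of minimal complexity which meets both $[x]$ and $[p]$, say in $x'$ and $p'$. Take $\phi$, $W$ and $e$ as above. Translating $\phi(x')$ along $W$ inside $B$ does not change $[x']$. So we may assume that $\gamma=v_\omega(\phi(x')-\phi(p'))$ is maximal among such translates. If $\gamma=\infty$, then $p\in[x]$.

Otherwise, no coset of $W$ meets both $\phi(B^\circ(x',\gamma))$ and $\phi(B^\circ(p',\gamma))$. Hence one of $B^\circ(x',\gamma)$ and $B^\circ(p',\gamma)$ has smaller complexity than $B$. If some point of $[x]$ and some point of $[p]$ had a difference of valuation greater than $\gamma$, then by (\ref{forth}) each of these two balls would meet both classes. This is impossible. So $v_\omega(y-p)\leq\gamma$ on $[x]$, and equality is attained by (\ref{forth}).
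\end{proof}

\subsection{Descent}

Let $k\subset\CC$ be a field containing the coefficients of $f$ and $g$, let $G\subset\Gamma$ be a subgroup, and put $F=k((t^G))$. We do not assume that $\omega\in G^n$.

\begin{lem}\label{rational}
If in Lemma \ref{attained} both $x$ and $p$ are $F$-points, then the maximum is attained at an $F$-point.
\end{lem}

\begin{proof}
Suppose that the maximum $\gamma$ is finite. Put $B_a=B^\circ(p+at^{\gamma+\omega},\gamma)$ and
$$S=\{a\in\CC^n\mid B_a\cap[x]\neq\emptyset\}.$$
Let $T_l$ be the set of $b\in\CC^n$ such that $B_a$ and $B_{a+b}$ meet the same $\approx_l$-classes for every $a$. It is a constructible subgroup of $\CC^n$, hence a linear subspace. If $a,a'\in S$, then $a'-a\in T_l$ for all $l$, by (\ref{forth}). Conversely, $S$ is invariant under $\bigcap_lT_l$ by saturation. So $S$ is an affine subspace.

The automorphisms of $\CC$ over $k$ act on $\KK$ coefficientwise. The characters $\sigma:\Gamma/G\to\CC^*$ act by $t^\beta\mapsto\sigma(\beta)t^\beta$. All these automorphisms fix $x$ and $p$ and preserve $\approx$. Hence $S$ is defined over $k$ and is stable under the diagonal matrices $(\sigma(\gamma+\omega_j))_j$. A diagonalizable group has a fixed point on every stable affine subspace. Here the fixed points are cut out by the vanishing of some coordinates, so $S$ contains some $a\in k^n$ with $a_j=0$ whenever $\gamma+\omega_j\notin G$.

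Thus $p+at^{\gamma+\omega}$ is an $F$-point strictly closer to $[x]$ than $p$. Repeat this transfinitely, taking Hahn sums at limit stages. The successive values of $\gamma$ increase strictly, so the process ends at an $F$-point $y\in[x]$ with $v_\omega(y-p)=\gamma$.
\end{proof}

\begin{prop}\label{descent}
If $0_f\approx0_g$, there is a map $\varphi:X_f(F)\to X_g(F)$ with $\varphi(0)=0$ such that $\varphi(x)\approx x$ and $\varphi(x)-\varphi(x')\sim x-x'$ for all $x,x'$.
\end{prop}

\begin{proof}
By Zorn's lemma it suffices to extend such a map from a subset $Y\ni0$ to one more point $x$. For $y\in Y$ consider the ball
$$C_y=B^\circ\bigl(\varphi(y)+x-y,\ v_\omega(x-y)\bigr).$$
It meets $[x]$ by (\ref{forth}). The centres of $C_y$ and $C_{y'}$ differ by an element of valuation greater than $v_\omega(y-y')$, so these balls form a chain. Their centres lie in the Hahn field $F$, so they have a common $F$-point $p$. Let $\varphi(x)$ be the point given by Lemma \ref{rational}. It lies in every $C_y$, as required.
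\end{proof}

\section{Recovering the complex structure}\label{sec:rigidity}

Given positive integers $w_1,\dots,w_n$, we call $\omega$ \emph{admissible} if $\omega_j=\rho+w_j\epsilon$ for some $\rho,\epsilon\in\Gamma$ with $0<m\epsilon<\rho$ for all integers $m\geq1$. By quantifier elimination, a first-order statement about $(\rho,\epsilon)$ with parameters in $\CC$ holds either for all $\KK$ and all such pairs, or for none.

\begin{thm}\label{rigidity}
Suppose that $(f,0)$ and $(g,0)$ are $C^1$-similar. Then there are $C_1,C_2\in\GL_n(\CC)$, $c\in\CC^*$ and positive integers $w_j$ such that the polynomials $f_1=f\circ C_1$ and $g_1=c\cdot g\circ C_2$ satisfy $0_{f_1}\approx0_{g_1}$, for every $\KK$, every admissible $\omega$ and every $\delta\geq0$.
\end{thm}

The proof occupies this section.

\subsection{Reduction of the differential}

Let $A=d\theta_0$, let $J$ be multiplication by $i$ on $\RR^{2n}$, and put $J'=A^{-1}JA$. Choose a maximal chain $0=V_0\subsetneq\dots\subsetneq V_r=\RR^{2n}$ of subspaces stable under both $J$ and $J'$. On $V_l/V_{l-1}$ the kernel of $J-J'$ is stable under both operators. So on this quotient $J-J'$ is either zero or invertible.

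Choose complex coordinates adapted to the flag $(V_l)$ on the source and to $(AV_l)$ on the target. Then $A$ is block triangular. Each diagonal block is either complex linear or has invertible antilinear part. We adjust the target coordinates so that the complex linear blocks are identity matrices. This determines $C_1$ and $C_2$. Put $c=\mu(0)$, and put $w_j=l$ if the $j$th coordinate belongs to the $l$th block. For the rest of the section we write $f,g$ for $f_1,g_1$.

We group the coordinates as $x=(u,z)$, where $u$ collects the identity blocks. The block diagonal part of $A$ is then
\begin{equation}\label{A0}
A_0(u,z)=(u,Tz),\qquad Tz=T_1z+T_2\bar z,\qquad \det T_2\neq0 ,
\end{equation}
with complex matrices $T_1,T_2$. The inverse of $T$ has the same form.

Suppose that $\KK=\mathcal R[i]$, where $\mathcal R\supset\RR$ is a real closed field with a convex valuation. Then $A_0$ acts on $\KK^n$. For $x\in X_f$ and $y\in X_g$ we define $x\approx^A_ky$ as in Definition \ref{approx}, with the condition $y'-y\sim x'-x$ replaced by $y'-y\sim A_0(x'-x)$.

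\begin{lem}\label{realgame}
For such $\KK$, admissible $\omega$, and all $\delta$ and $k$, we have $0_f\approx^A_k0_g$.
\end{lem}

\begin{proof}
By quantifier elimination for real closed valued fields \cite{CD}, it suffices to treat one $\mathcal R$ and one pair $(\rho,\epsilon)$. Let $\mathcal R$ be a non-principal countable ultrapower of $\RR$, whose valuation ring consists of the finite elements. Take any $\rho>0$.

Since $\theta$ is $C^1$, there is $\eta>0$ in $\Gamma$ such that
$$v\bigl(\theta(x)-\theta(x')-A(x-x')\bigr)\geq v(x-x')+\eta$$
whenever $v(x),v(x')>\rho$, and likewise for $\theta^{-1}$. Here $v$ denotes the minimum over the coordinates. Choose $\epsilon>0$ with all its multiples smaller than $\eta$ and $\rho$. Then both this error term and the off-diagonal part of $A$ strictly increase $v_\omega$. So $\theta$ is a bijection $X_f\to X_g$ with
$$\theta(x)-\theta(x')\sim A_0(x-x').$$
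Moreover $x\approx_0\theta(x)$, because $\mu$ is continuous at $0$. By induction, $x\approx_k^A\theta(x)$ for all $x$ and $k$.
\end{proof}

If there are no coordinates $z$, this proves Theorem \ref{rigidity}. We assume from now on that there are some.

\subsection{Slices}

A \emph{slice} is a subset of $X_f$ or $X_g$ obtained by fixing $z$. We define equivalence relations $\equiv_k$ on $X$ as in Definition \ref{approx}, except that $x'$ runs over the slice of $x$ and $y'$ over the slice of $y$. The slices of $x$ and $y$ may be different.

A translation by a vector of valuation greater than $\delta$ preserves the $\approx_0$-classes. Therefore
\begin{equation}\label{local}
x\equiv_kx'\quad\text{whenever } v_\omega(x-x')>\delta.
\end{equation}

\begin{prop}\label{slide}
Let $\omega$ be admissible and $k\geq0$. For every $(u,z)\in X$ and every $z'\neq z$ with $v_\omega(z')\geq0$, there is $u'$ such that, in the same copy,
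$$v_\omega(u'-u)>v_\omega(z'-z)\quad\text{and}\quad(u',z')\equiv_k(u,z).$$
\end{prop}

We denote this assertion, for all $\KK$ and $\delta$, by $(\mathrm S_k)$.

\begin{lem}\label{compare}
Assume $(\mathrm S_l)$ for all $l<k$. Then $x\approx_k^Ay$ implies $x\equiv_ky$, and $x\equiv_ky$ implies $x\approx_ky$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. In each implication we check one of the two symmetric conditions.

Let $x\approx^A_ky$ and let $x'$ be in the slice of $x$. There is $y'$ with $x'\approx^A_{k-1}y'$ and $y'-y\sim A_0(x'-x)=x'-x$. By induction, $x'\equiv_{k-1}y'$. By $(\mathrm S_{k-1})$ we can move $y'$ into the slice of $y$ without changing its $\equiv_{k-1}$-class or the relation $y'-y\sim x'-x$. Hence $x\equiv_ky$.

Now let $x\equiv_ky$, with $x=(u,z)$, and let $x'=(u',z')$ be arbitrary. Use $(\mathrm S_{k-1})$ to move $x'$ to a point $x''$ in the slice of $x$. Choose $y''\equiv_{k-1}x''$ in the slice of $y$ with $y''-y\sim x''-x$. Use $(\mathrm S_{k-1})$ again to move $y''$ to a point $y'$, changing its $z$-part by $z'-z$. Then $y'\equiv_{k-1}x'$, so $y'\approx_{k-1}x'$. Each of the three steps introduces an error of valuation greater than $v_\omega(x'-x)$. Hence $y'-y\sim x'-x$.
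\end{proof}

\subsection{Proof of Proposition \ref{slide}}

We prove $(\mathrm S_k)$, assuming $(\mathrm S_l)$ for $l<k$.

A point $z'$ is \emph{generic} in $B(z,\gamma)$ over a subfield $E$ containing the coordinates of $z$ if
\begin{equation}\label{gauss}
v\Bigl(\sum_\alpha c_\alpha(z'-z)^\alpha\Bigr)=\min_\alpha\Bigl(v(c_\alpha)+\sum_j\alpha_j(\gamma+\omega_j)\Bigr)
\end{equation}
for all polynomials over $E$. By quantifier elimination, the truth of a formula over $E\cup\Gamma$ at such a point does not depend on the point, and it is a first-order condition on the parameters. So we may use the quantifier `for generic $z'$'.

For $x=(u,z)\in X$ and $\gamma\geq0$, we call $(x,\gamma)$ \emph{mobile} if, for generic $z'\in B(z,\gamma)$, there is $u'$ with $v_\omega(u'-u)>\gamma$ and $(u',z')\equiv_kx$.

\medskip\noindent
\emph{Step 1. Let $x_0=(u_0,z_0)\in X$ and $\gamma\geq0$. For generic $z\in B(z_0,\gamma)$ and all $u\in B(u_0,\gamma)$, the pair $((u,z),\gamma)$ is mobile.}

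\smallskip
This statement is first-order, so we may take $\KK=\CC((t^\Gamma))=\RR((t^\Gamma))[i]$ with the countable group $\Gamma=\QQ\rho+\QQ\epsilon$. By symmetry we assume $x_0\in X_f$. Lemma \ref{realgame} gives $y_0\in X_g$ with $x_0\approx^A_{k+1}y_0$. We say that a point $x$ of $X_f$ has \emph{position} $b\in\CC^n\setminus\{0\}$ if $x-x_0\sim bt^{\gamma+\omega}$, and similarly in $X_g$ with $y_0$.

Let $k_0\subset\CC$ be a countable field containing the coefficients of $f$, $g$, $T_1$, $T_2$ and of the series $x_0$, $y_0$. Choose a complex vector $a$ such that the coordinates of $(a,\bar a)$ are algebraically independent over $k_0$. By (\ref{A0}), so are those of $(a,Ta)$. The point $z=z_0+at^{\gamma+\omega}$ is generic. Take any $u\in B(u_0,\gamma)$, and let $(b,a)$ be the position of $x=(u,z)$.

Choose $a'$ with coordinates algebraically independent over the field generated by $k_0$, $Ta$ and the coefficients of $x$. There is an automorphism $\tau$ of $\CC$ which fixes $k_0(Ta)$ and sends $a'$ to $a$. It acts on $\KK$ coefficientwise, fixes $x_0$ and $y_0$, and preserves $\equiv_k$.

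By Lemma \ref{compare}, there is $y\in X_g$ with position $(b,Ta)$ and $y\equiv_kx$. The point $\tau y$ has position $(\tau b,Ta)$. By the same lemma, there is $x''\in X_f$ with position $(\tau b,a)$ and $x''\equiv_k\tau y$. Then $x'=\tau^{-1}x''$ has position $(b,a')$, and
$$x'\equiv_ky\equiv_kx.$$
The $z$-part of $x'$ is generic over $x$, and its $u$-part differs from $u$ by an element of valuation greater than $\gamma$. So $(x,\gamma)$ is mobile.

\medskip
For the remaining steps we take $\KK$ to be $\aleph_1$-saturated. Let $E\subset\KK$ be a countable algebraically closed field containing the coefficients of $f,g$ and the given points, whose value group $\Gamma_E$ contains $\rho,\epsilon,\delta$. Let $\Delta\neq0$ be the largest convex subgroup of $\Gamma$ with $\Delta\cap\Gamma_E=0$, and let $\dot v:\KK^*\to\Gamma/\Delta$ be the coarsened valuation. It has the following properties.
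\begin{itemize}
\item[(a)] The image of $\omega$ is admissible. So a statement proved for all $\KK$ applies to $(\KK,\dot v)$.
\item[(b)] By (\ref{gauss}), a point generic in a closed ball for $v$ is generic in the corresponding ball for $\dot v$.
\item[(c)] If two points of $X$ are $\equiv_k$-equivalent for $\dot v$, then they are so for $v$. This follows by induction on $k$, because $\sim$ and $\approx_0$ are given by strict inequalities, and strict inequalities for $\dot v$ imply those for $v$.
\end{itemize}

\medskip\noindent
\emph{Step 2. Every pair $(x,\gamma)$ is mobile.}

\smallskip
Fix $x=(u,z)$. The set $I$ of $\gamma\geq0$ for which $(x,\gamma)$ is mobile is definable over $E$. By (\ref{local}) it contains all $\gamma>\delta$. Suppose that its complement in $\Gamma_{\geq0}$ is non-empty, with supremum $\gamma_0\in\Gamma_E$. Then there are $\gamma\in I$ and $\gamma'\notin I$, with $0\leq\gamma'<\gamma$, both congruent to $\gamma_0$ modulo $\Delta$.

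Take $z_1$ generic in $B(z,\gamma)$ over $E$. Since $\gamma\in I$, there is $x_1=(u_1,z_1)\equiv_kx$ with $v_\omega(u_1-u)>\gamma$. Take $z_2$ generic in $B(z,\gamma')$ over $E(x_1)$.

For $\dot v$ these two balls coincide. By (a), (b) and Step 1 with centre $x$, the pair $(x_1,\gamma_0)$ is mobile for $\dot v$. Hence there is $u_2$ with $\dot v_\omega(u_2-u_1)>\gamma_0$ such that $(u_2,z_2)\equiv_kx_1$ for $\dot v$. Then $v_\omega(u_2-u)>\gamma'$, and (c) gives $(u_2,z_2)\equiv_kx$ for $v$. So $\gamma'\in I$, a contradiction.

\medskip\noindent
\emph{Step 3. Conclusion.}

\smallskip
Fix $x=(u,z)$ and $z'$, and put $\gamma_1=v_\omega(z'-z)$. Let $I$ now be the set of $\gamma\geq\gamma_1$ such that, for generic $z''\in B(z',\gamma)$, there is $u''$ with
$$v_\omega(u''-u)>\gamma_1\quad\text{and}\quad(u'',z'')\equiv_kx.$$
By Step 2 we have $\gamma_1\in I$. If $I\neq\Gamma_{\geq\gamma_1}$, there are $\gamma\in I$ and $\gamma'\in\Gamma_{\geq\gamma_1}\setminus I$, both congruent modulo $\Delta$ to some $\gamma_0\geq\gamma_1$ in $\Gamma_E$.

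Let $x_1=(u_1,z_1)$ witness that $\gamma\in I$, and take $z_2$ generic in $B(z',\gamma')$ over $E(x_1)$. By Step 2 for $\dot v$, the pair $(x_1,\gamma_0)$ is mobile. As before, this yields $(u_2,z_2)\equiv_kx$ with $v_\omega(u_2-u_1)>\gamma_0\geq\gamma_1$. So $\gamma'\in I$, a contradiction.

Thus $I$ contains some $\gamma>\delta$. For a corresponding point $(u'',z'')$ we get $(u'',z')\equiv_kx$ from (\ref{local}). This proves $(\mathrm S_k)$. \qed

\begin{proof}[Proof of Theorem \ref{rigidity}]
Lemma \ref{realgame}, Proposition \ref{slide} and Lemma \ref{compare} give $0_f\approx_k0_g$ for all $k$ when $\KK=\mathcal R[i]$. These statements are first-order in the valued field, so they hold for every $\KK$.
\end{proof}

\section{Proof of Main theorem \ref{main1}}\label{sec:proof1}

We take $C_1,C_2,c,w_j,f_1,g_1$ as in Theorem \ref{rigidity}. We take $D$ and $N$ as in Proposition \ref{denef}, valid for both $f$ and $g$. Let $R\subset\CC$ be a finitely generated ring containing $\cO_K$, the coefficients of $f$ and $g$, the entries of $C_1^{\pm1}$ and $C_2^{\pm1}$, and $c^{\pm1/N}$.

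\subsection{Large residue characteristic}

Put $m=2D$. Let $k\subset\CC$ be a field containing $R$. We apply Proposition \ref{descent} to $f_1,g_1$ with $G=\ZZ$, $\delta=m$, and an admissible $\omega$ satisfying $0<\omega_j<1$. This gives a map $\varphi$ from $(tk[[t]])^n$ to itself.

List the coefficients $a_{ij}$ of $x_j=\sum_{i\geq1}a_{ij}t^i$ in order of increasing $i-\omega_j$, breaking ties arbitrarily. The first $nm$ of them are those with $i\leq m$. Since $\varphi(x)-\varphi(x')\sim x-x'$, each coefficient of $\varphi(x)-x$ depends only on the earlier coefficients of $x$.

Write $x_a$ for the $m$-jet with coefficient list $a=(a_1,\dots,a_{nm})$. Then $k$ satisfies the sentence
\begin{multline}\label{sentence}
\exists b_1\forall a_1\cdots\exists b_{nm}\forall a_{nm}:\\
\ord_t\bigl(f_1(x_a)-g_1(x_{a+b})\bigr)>\min\{\ord_tf_1(x_a),m\}
\end{multline}
in the language of $R$-algebras. Every field containing $R$ has a countable elementary subfield containing $R$, and that subfield embeds in $\CC$ over $R$. So (\ref{sentence}) holds in all fields containing $R$. By compactness, there is $0\neq r\in R$ such that it holds in every field which is an $R[1/r]$-algebra.

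Let $K'$ be the residue field of a smooth closed point of the $K$-variety $\operatorname{Spec}(R[1/r]\otimes\QQ)$. If $L\supset K'$ has large residue characteristic, then $k_L$ is an $R[1/r]$-algebra. Skolem functions for (\ref{sentence}) give a triangular bijection $a\mapsto a+b$ of $k_L^{nm}$. Hence $f_1$ and $g_1$ take each leading term of order at most $m$ on the same number of $m$-jets.

The matrices $C_1,C_2$ are invertible over $k_L$, and $c$ is an $N$th power in $k_L^*$. So for $\chi^N=1$, the zeta functions of $f$ and $g$ over $k_L((t))$ agree up to degree $2D$ in $q^{-s}$. Part (1) now follows from Proposition \ref{denef}.

\subsection{Arbitrary residue characteristic}

Let $L\supset K'$ be arbitrary. The variety above has a smooth $L$-point. By Baire's theorem it has an $L$-point lying on no proper closed $K$-subvariety. This gives a $K$-embedding $R\otimes\QQ\subset L$, and we embed $L$ in $\CC$ over $R$.

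Put $\lambda_i=\operatorname{diag}(\pi^{i^2+iw_j})_j$ and fix $e\geq1$. We claim that, for all large $i$ and all $y\in L^*$, the set
$$\{x\in\cO_L^n\mid f_1(\lambda_ix)\in y(1+\cM_L^e)\}$$
has the same volume as the corresponding set for $g_1$. Since $e$ is arbitrary, part (2) follows with $\Lambda_i=C_1\lambda_i\cO_L^n$, $\Lambda_i'=C_2\lambda_i\cO_L^n$ and $b=|\det C_1/\det C_2|$.

Suppose that the claim fails. Then it fails in a non-principal countable ultrapower ${}^*L$, for some infinite $i$ and some $y$, which we fix. The coarsened valuation on ${}^*L$ with value group $G={}^*\ZZ/\ZZ$ is henselian and has residue field $L$. It has a cross-section by saturation. By Kaplansky's embedding theorem, we can therefore view $F=L((t^G))$ as an immediate extension of ${}^*L$. With the composite valuation $\ord:F^*\to{}^*\ZZ$, the field $F$ is spherically complete, and it is an elementary extension of ${}^*L$ \cite{PR}. Let $\cO_F$ be the valuation ring of $\ord$.

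The classes $\omega_j$ of $i^2+iw_j$ in $G$ form an admissible tuple. We apply Proposition \ref{descent} with $\delta$ at least the class of $\ord y$, and conjugate by $\lambda_i$. This gives an $\ord$-isometric map $\varphi:\cO_F^n\to\cO_F^n$ such that
\begin{equation}\label{coset}
f_1(\lambda_ix)\in y(1+\pi^e\cO_F)\iff g_1(\lambda_i\varphi(x))\in y(1+\pi^e\cO_F).
\end{equation}

Over $L$, let $m_f(x,l)$ be the volume of the part of the set in the claim lying in $x+\pi^l\cO_L^n$, and define $m_g$ likewise. By Denef's theorem on parametric integrals \cite{Denef85} (see also \cite{CGH}), these volumes are functions of finitely many $\ZZ$-valued definable functions of $(x,l,\lambda_i,y)$. The same formulas define $m_f(x,l),m_g(x,l)\in{}^*\QQ$ for $x\in\cO_F^n$ and $l\in{}^*\ZZ_{\geq0}$.

The extension ${}^*L\subset F$ is elementary and does not change the value group. Hence $m_f$ and $m_g$ keep the following properties. They depend only on the ball $x+\pi^l\cO_F^n$. They are additive over its $q^n$ maximal sub-balls. For $l\geq\ord y+e$, each equals $q^{-nl}$ or $0$, according as the corresponding condition in (\ref{coset}) holds at the centre or not.

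For $x\in\cO_F^n$, consider the set of $l\geq0$ with
$$m_f(x,l)\neq m_g(\varphi(x),l).$$
It contains $0$, and it is bounded by (\ref{coset}). It is internal, because $F$-definable functions on the value group are Presburger definable \cite{Cl}. So it has a maximum $l(x)$. Put $B_x=x+\pi^{l(x)}\cO_F^n$.

For $x'\in B_x$ we have $l(x')\geq l(x)$, and so $B_{x'}\subset B_x$. The isometry $\varphi$ matches the $q^n$ maximal sub-balls of $B_x$ with those of $\varphi(x)+\pi^{l(x)}\cO_F^n$. By additivity, the inclusion is therefore strict for some $x'\in B_x$. But spherical completeness and Zorn's lemma provide a minimal $B_x$, as in the ultrametric fixed point theorem \cite{PC}. This contradiction proves the claim. \qed

\section{Proof of Main theorem \ref{main2}}\label{sec:proof2}

Let $\theta$ be the diffeomorphism, put $A=d\theta_0$, and write $J'=A^{-1}JA$ as $J'a=J_1a+J_2\bar a$. An analytic set which is a $C^1$ submanifold is smooth, and smooth germs are similar. So we assume that both germs are singular.

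Let $\cN$ be the set of limits at $0$ of tangent hyperplanes of $f^{-1}(0)$. It is a projective algebraic set. It is connected, because the smooth part of an irreducible germ is connected. The corresponding set for $g$ is $A\cN$. Thus every $H=\ker\ell$ in $\cN$ is stable under $J'$, which gives
\begin{equation}\label{normal}
\ell J_1=\alpha\ell,\qquad \ell J_2=\beta\bar\ell,\qquad\alpha^2+|\beta|^2=-1
\end{equation}
for some $\alpha,\beta\in\CC$. As an eigenvalue of $J_1$ varying continuously, $\alpha$ is constant on $\cN$.

\begin{lem}
We have $\alpha=\pm i$.
\end{lem}

\begin{proof}
Otherwise $\beta$ never vanishes. By (\ref{normal}), the map $[\ell]\mapsto[\bar\ell]$ is then holomorphic on $\cN$, so $\cN$ consists of one hyperplane $H$. Choose coordinates $(x',x_n)$ on both sides with $H=AH=\{x_n=0\}$. Let $A'$ and $A_n$ be the maps induced by $A$ on $H$ and on $\CC^n/H$.

The tangent hyperplanes of the tangent cone belong to $\cN$, so the tangent cone is $H$. Hence $f^{-1}(0)$ has at least two sheets $x_n=r_j(x')=o(|x'|)$, whose slopes tend to $0$. The same holds for $g$.

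For general $b\in H$, let $\gamma>1$ be the least order in $t$ of the differences $r_j(tb)-r_l(tb)$, as $t\to0^+$. Let $D_f(b)\subset\CC^*$ be the set of leading coefficients of the differences of that order. They are the non-zero roots of the initial form of $\prod_{j\neq l}(Y-r_j+r_l)$, when $x'$ has weight $1$ and $Y$ has weight $\gamma$. So $D_f$ is a multivalued algebraic function, homogeneous of degree $\gamma$. Define $D_g$ likewise.

The map $\theta$ sends two points over $tb$ with difference $\xi$ to two points with difference $A\xi+o(|\xi|)$. Their projections lie within $o(t)$ of $tA'b$, where the sheets of $g^{-1}(0)$ are graphs of slope $o(1)$. Using also $\theta^{-1}$, we see that $g$ has the same exponent $\gamma$, and that $A_nD_f(b)=D_g(A'b)$ for general $b$.

So on some open set we have $A_n\circ\kappa=\kappa'\circ A'$, for holomorphic branches $\kappa$ of $D_f$ and $\kappa'$ of $D_g$. Differentiating gives
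$$d\kappa\circ J'|_H=\alpha\,d\kappa+\beta\,\overline{d\kappa},$$
where $\alpha,\beta$ are the constants in (\ref{normal}) for $\ell=x_n$. Comparing antilinear parts, we find that the conjugates of the partial derivatives of $\kappa$ are holomorphic. Thus $\kappa$ is affine. This is impossible for a non-zero function which is homogeneous of degree $\gamma>1$.
\end{proof}

Replacing $(g,\theta)$ by $(\bar g,\bar\theta)$ if necessary, and enlarging $K$, we assume $\alpha=i$. By Theorem \ref{main1}, it remains to prove the following lemma.

\begin{lem}
The quotient $f/(g\circ\theta)$ has a limit in $\CC^*$ as $x\to0$ outside $f^{-1}(0)$.
\end{lem}

\begin{proof}
Let $W$ be the intersection of the hyperplanes in $A\cN$. Since $\alpha=i$ and $\beta=0$, we have
\begin{equation}\label{modW}
A(\zeta a)-\zeta Aa\in W\qquad(\zeta\in\CC,\ a\in\CC^n).
\end{equation}
In particular, $\theta$ preserves the normal orientation of the hypersurfaces. The first homology of the local complement of $f^{-1}(0)$ is generated by a meridian. Hence $f$ and $g\circ\theta$ have the same winding number along every loop in this complement.

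We work in a non-principal ultrapower of $\CC$. Let $x$ be infinitesimal with $f(x)\neq0$. For general $a\in\CC^n$, put
$$p_1(\zeta)=f(x+\zeta a),\qquad p_2(\zeta)=g(\theta(x)+\zeta Aa).$$
We claim that, for every infinitesimal $\lambda\neq0$, these polynomials have the same number of roots $\zeta$ with $\zeta/\lambda$ infinitely close to $1$.

Let $g_\lambda\in\CC[y]$ be the standard part of $g(\theta(x)+\lambda y)$, after division by a largest coefficient. Up to scalars, its homogeneous components belong to a finite list which does not depend on $\lambda$. So we can choose $a$ such that no $g_\lambda$ vanishes identically on $\CC Aa$.

Near a general zero of $g_\lambda$, the rescaled hypersurface $g^{-1}(0)$ is a union of graphs infinitely close to $g_\lambda^{-1}(0)$. By Cauchy's estimates, the tangent hyperplanes are infinitely close too. Hence the tangent hyperplanes of $g_\lambda^{-1}(0)$ lie in $A\cN$, and $g_\lambda^{-1}(0)$ is invariant under translation by $W$.

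Let $\zeta/\lambda$ run over a small standard circle around $1$. By (\ref{modW}) and this invariance, the linear homotopy between the loops $\theta(x+\zeta a)$ and $\theta(x)+\zeta Aa$ avoids $g^{-1}(0)$. So $p_1$ and $p_2$ have the same winding number along the circle. This proves the claim.

Let $f_{\rm in}$ and $g_{\rm in}$ be the forms of lowest degree of $f$ and $g$. Up to a factor infinitely close to $1$, the value $p_1(0)$ equals $f_{\rm in}(a)\prod(-\zeta_j)$, where the $\zeta_j$ are the infinitesimal roots of $p_1$. The analogous formula holds for $p_2$. By the claim, $f(x)/g(\theta(x))$ has standard part $f_{\rm in}(a)/g_{\rm in}(Aa)$. Any two points $x$ admit a common choice of $a$, so this value does not depend on $x$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $f_h=x^5+y^5+h(z)x^3y^3$, where $h$ is a polynomial in $n-2$ further variables, and let $\nabla$ be the gradient in $(x,y)$. For $0\leq\sigma\leq1$, the vector field
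$$-h(z)x^3y^3\,\overline{\nabla f_{\sigma h}}\,/\,|\nabla f_{\sigma h}|^2$$
is of class $C^1$ near $0$. Following Kuiper \cite{Kuiper}, we integrate it and find that all $(f_h,0)$ are $C^1$-similar. They are not all similar: for $n=2$, the Tjurina numbers of $f_0$ and $f_1$ are $16$ and $15$.

Since $f_0$ does not involve $z$, every real linear automorphism of the $z$-space occurs in the differential of a $C^1$ diffeomorphism preserving $f_h$. This happens even when $f_h$ is not analytically trivial along the $z$-space.
\end{example}

\begin{example}\label{cubics}
Join two smooth ternary cubic forms $f$ and $g$ by a path $f_\sigma$ of smooth forms. The vector field
$$-(\partial_\sigma f_\sigma)\,\overline{\nabla f_\sigma}\,/\,|\nabla f_\sigma|^2$$
is homogeneous of degree $1$, hence Lipschitz. Its flow gives $f=g\circ\theta$ with $\theta$ bi-Lipschitz, and the distortion is close to $1$ if $f$ and $g$ are close.

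For large primes, the coefficient of $q^{-3s}$ in $Z(f,\chi_{\rm triv},L,\Phi_{L,0};s)$ is
$$q^{-6}\bigl(q^3-1-(q-1)\#C_f(k_L)\bigr),$$
where $C_f$ is the plane cubic defined by $f$. By Faltings' isogeny theorem \cite{Faltings}, the conclusion of Theorem \ref{main1}(1) fails whenever $C_f$ and $C_g$ are not isogenous over $\overline\QQ$.
\end{example}

\begin{example}
Let $f$ be a cubic form over $\QQ(i)$ such that $C_f$ has $j$-invariant $1/(2+i)$. At the prime $(2+i)$, the curve $C_f$ has potentially multiplicative reduction, while its conjugate has potentially good reduction. So they are not isogenous over $\overline\QQ$. By Example \ref{cubics}, applied with $g=\bar f$, the alternative in Theorem \ref{main2} is needed.

For the reducible germs $f(x)f(y)$ and $f(x)\bar f(y)$ in six variables, both alternatives fail, although the map $(x,y)\mapsto(x,\bar y)$ identifies their zero sets.

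Finally, $xy$ and $x^2+y^2$ have different zeta functions over $\QQ_p$ for $p\equiv3\bmod4$. So one cannot always take $K'=K$.
\end{example}

\end{document}
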